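\documentclass[11pt,reqno]{amsart}

\usepackage[text={165mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ac}{\textup{!`}}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\boldsymbol{\xi}}

\allowdisplaybreaks

\title[A homotopy formula for Koszul Calabi-Yau algebras]
{A homotopy formula and the Batalin-Vilkovisky algebras of Koszul Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chen, Yang and Zhou proved that a Koszul Calabi-Yau algebra $A$ and its Koszul dual
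have isomorphic Hochschild cohomology as Batalin-Vilkovisky algebras.
We give a short proof over an arbitrary field. The difference of the two
Batalin-Vilkovisky operators is exhibited as the boundary of one explicit
Hochschild chain of $A$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\renewcommand{\thetheorem}{\Alph{theorem}}

The Hochschild cohomology of a Calabi-Yau algebra is a Batalin-Vilkovisky algebra,
by a theorem of Ginzburg \cite{Ginzburg}. So is that of a cyclic
(graded symmetric) algebra, by a theorem of Tradler \cite{Tradler}.
If $A$ is Koszul and Calabi-Yau, then its Koszul dual $A^!$ is cyclic, and the two
Hochschild cohomology rings are isomorphic by work of Buchweitz and Keller
(see \cite{Keller}). Rouquier conjectured that the Batalin-Vilkovisky structures
also agree (\cite[\S5.4]{Ginzburg}), and this was established in \cite{CYZ}:

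\begin{theorem}[Chen-Yang-Zhou]\label{MainThm}
For every Koszul Calabi-Yau algebra $A$, the bigraded Batalin-Vilkovisky algebras
$\HH^{\bullet\bullet}(A;A)$ and $\HH^{\bullet\bullet}(A^!;A^!)$ are isomorphic.
\end{theorem}

The difficulty is that the small complex $A\ot A^!$, which computes both sides,
has no evident Connes operator. Chen, Yang and Zhou get around it by means of a third algebra,
the cobar construction $\Omega(A^{\ac})$ of the Koszul dual coalgebra.
They link the Hochschild mixed complexes of $A$ and of $A^{\ac}$ through that of
$\Omega(A^{\ac})$, and quote Vigu\'e-Poirrier \cite{Vigue} and Jones-McCleary \cite{JM}
for the compatibility with the Connes operators. A diagram of four quasi-isomorphisms then
identifies this zigzag with the comparison given by the small complex.

Several more general results are now available. Herscovich \cite{Herscovich} shows that the
Tamarkin-Tsygan calculi of Koszul dual algebras are dual, and Tamaroff
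\cite[\S5.2]{Tamaroff} obtains such a duality from quasi-free models.
Han, Liu and Wang \cite{HLW} prove a version of Theorem \ref{MainThm} for DG rings,
and Liu \cite{Liu} proves a twisted version. As far as we know, all these
arguments pass through the Hochschild theory of a cobar construction or of another
DG model; see also \cite[Appendix D]{VdB2} and \cite[\S4.3]{CEH}.

The purpose of this paper is to replace that passage with one elementary identity.
Let $\{e_i\}$ and $\{\xi_i\}$ be dual bases of the generators of $A$ and $A^!$.
For a word $I$ in the indices, write $e_I,\xi_I$ for the corresponding products and
$\be_I,\bx_I$ for the corresponding lists. The proof has three steps:
\begin{enumerate}
\item[$-$]
Evaluating cochains on generators identifies both cohomology rings with the cohomology of
$A\ot A^!$.

\item[$-$]
The fundamental class of $A$ is $\sum_I\tau(\xi_I)\,(1,\be_I)$, where $\tau$ is the trace
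of $A^!$. This makes Poincar\'e duality explicit.

\item[$-$]
For a Hochschild cocycle $g$ of $A^!$, the two Batalin-Vilkovisky operators produce
two Hochschild cycles of $A$. Up to sign, their difference is the boundary of
\[
h=\sum_{I,J,K,L}(-1)^{|J|}\,
\tau\big(g(\bx_I,\xi_J,\bx_K)\,\xi_L\big)\,(e_I,\be_J,e_K,\be_L).
\]
\end{enumerate}

The first two steps are known, and we include their short proofs. The contribution of this paper is
the third (Lemma \ref{Homotopy}). It is checked directly from the definitions, and uses no DG
resolution of the algebra and no result on cyclic homology.
The closest precedents we know for it are Kaledin's description of the Connes operator on an
arbitrary resolution \cite{Kaledin} and Volkov's homotopy liftings \cite{Volkov};
see \S\ref{Sect_Remark}.
We quote only Priddy's basic theorem on Koszul algebras and the theorems that define
the two Batalin-Vilkovisky structures, including Van den Bergh's duality.
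No result of \cite{CYZ} is used.

In \S\ref{Sect_Hoch} we fix the Hochschild complexes and their signs;
\S\ref{Sect_Koszul} and \S\ref{Sect_KCY} carry out the first two steps;
and \S\ref{Sect_Proof} contains the homotopy formula and the proof of Theorem \ref{MainThm}.

We work over any field $\kk$. As in \cite[\S4]{CYZ}, a Koszul algebra is quadratic,
and its space of generators is finite dimensional and ungraded.

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\arabic{theorem}}

\section{Hochschild (co)homology of algebras}\label{Sect_Hoch}

Let $\Lambda$ be an algebra graded by a cohomological \emph{degree} $|x|$ and by a
\emph{weight}. Only the degree contributes to signs. For homogeneous $x_1,x_2,\ldots$ put
\[
\epsilon_i=(|x_1|-1)+\cdots+(|x_i|-1).
\]

\begin{definition}[Hochschild cochains]
A \emph{cochain} of degree $r$ and weight $w$ is a linear map $g:\Lambda^{\ot m}\to\Lambda$
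which vanishes whenever an argument is $1$, raises the weight by $w$, and satisfies
$|g(x_1,\ldots,x_m)|=r+\epsilon_m$. We let $g$ be zero on lists of length other than $m$.
The cochains span a DG algebra $\CH^{\bullet\bullet}(\Lambda;\Lambda)$, with cohomology
$\HH^{\bullet\bullet}(\Lambda;\Lambda)$. Its differential is
\begin{equation}\label{delta}
\begin{split}
(\delta g)(x_1,\ldots,x_{m+1})={}&(-1)^{r\epsilon_1}x_1\,g(x_2,\ldots,x_{m+1})
+\sum_{i=1}^{m}(-1)^{r+\epsilon_i}g(\ldots,x_ix_{i+1},\ldots)\\
&-(-1)^{r+\epsilon_m}g(x_1,\ldots,x_m)\,x_{m+1},
\end{split}
\end{equation}
and its product, for $g'$ of degree $r'$, is
\[
(g\cup g')(x_1,\ldots,x_{m+m'})=(-1)^{r'\epsilon_m}g(x_1,\ldots,x_m)\,g'(x_{m+1},\ldots,x_{m+m'}).
\]
\end{definition}

We call the first and last terms of \eqref{delta} \emph{outer}, and the others \emph{inner}.

\begin{definition}[Hochschild chains]
The space of $m$-\emph{chains} is $\CH_m(\Lambda)=\Lambda\ot(\Lambda/\kk)^{\ot m}$.
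The Hochschild boundary and the Connes operator are
\begin{align*}
b(x_0,\ldots,x_m)&=\sum_{i=0}^{m-1}(-1)^{|x_0|+\epsilon_i}(\ldots,x_ix_{i+1},\ldots)
-(-1)^{(|x_m|-1)(|x_0|+\epsilon_{m-1})}(x_mx_0,x_1,\ldots,x_{m-1}),\\
B(x_0,\ldots,x_m)&=\sum_{i=0}^{m}(-1)^{(\epsilon_m-\epsilon_i)(|x_0|-1+\epsilon_i)}
(1,x_{i+1},\ldots,x_m,x_0,\ldots,x_i).
\end{align*}
They anticommute, so $B$ acts on the $b$-homology $\HH_\bullet(\Lambda)$.
\end{definition}

If $\Lambda$ lies in degree zero, these are the classical operators. The boundary $b$ is the
alternating sum of the $m+1$ \emph{faces}, each of which multiplies two cyclically adjacent entries.
The term of $B$ that moves $q$ entries in front of $x_0$ has sign $(-1)^{mq}$.

The formulas for $\delta$ and $b$ also define (co)homology with coefficients in a bimodule.

\section{Hochschild cohomology of Koszul algebras}\label{Sect_Koszul}

\subsection{Koszul algebras}

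Let $V$ be finite dimensional, let $R\subset V\ot V$, and put
\[
A=T(V)/(R),\qquad A^!=T(V^*)/(R^\perp).
\]
We give $V$ degree $0$ and weight $1$, and $V^*$ degree $1$ and weight $-1$.
The subspaces spanned by products of $j$ generators are denoted by $A_j$ and $A^!_j$.
Choose dual bases $\{e_i\}$ of $V$ and $\{\xi_i\}$ of $V^*$.
For a word $I=i_1\cdots i_m$, of length $|I|=m$, set
\[
e_I=e_{i_1}\cdots e_{i_m},\qquad \be_I=(e_{i_1},\ldots,e_{i_m}),
\]
and define $\xi_I$ and $\bx_I$ likewise. The empty word gives the product $1$ and the empty list.
Sums over words always include the empty word.

The element $\kappa=\sum_ie_i\ot\xi_i$ of the algebra $A\ot A^!$ satisfies
\begin{equation}\label{kappa}
\kappa^2=\sum_{i,j}e_ie_j\ot\xi_i\xi_j=0,
\end{equation}
because $\kappa^2\in(V^{\ot2}/R)\ot R^*$ represents the composite $R\to V^{\ot2}\to V^{\ot2}/R$.
Hence $A\ot A^!$ is a DG algebra with differential $dz=\kappa z-(-1)^{|z|}z\kappa$.
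We mostly use \eqref{kappa} in the following form.
Suppose that a word is summed over, and occurs as a product in one of the two algebras and as a list in the
other. \emph{If two neighbouring entries of the list are multiplied, the sum vanishes.}

For a cochain $f$ of $A$ of degree $r$ and a cochain $g$ of $A^!$, define elements of
$A\ot A^!$ by
\begin{equation}\label{alphabeta}
\alpha(f)=(-1)^{r(r+1)/2}\sum_If(\be_I)\ot\xi_I,\qquad
\beta(g)=\sum_Ie_I\ot g(\bx_I).
\end{equation}
Both maps preserve degree and weight.

The algebra $A$ is \emph{Koszul} if $\mathrm{Tor}^A_r(\kk,\kk)$ lies in weight $r$ for all $r$,
or equivalently if its Koszul complex is a resolution of $\kk$.
In that case $A^!$ is Koszul as well, and each of the two algebras is the Ext algebra of the other
(\cite{Priddy}; see also \cite[\S3.4]{LV}). Explicitly:

\begin{theorem}[Priddy]\label{ThmPriddy}
If $A$ is Koszul, then the formulas \eqref{alphabeta}, applied to $\kk$-valued cochains, give
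quasi-isomorphisms $\CH^{\bullet\bullet}(A;\kk)\to A^!$ and $\CH^{\bullet\bullet}(A^!;\kk)\to A$,
where the targets have zero differential.
\end{theorem}

The degrees on $A^!$ play no role in this statement. Multiplying $g(x_1,\ldots,x_m)$ by
$(-1)^{\sum_j j|x_j|}$ turns the differential of $\CH^{\bullet\bullet}(A^!;\kk)$ into the ungraded
one, up to a sign in each bidegree.

\subsection{The ring isomorphism}

The next statement is well known; see \cite{CYZ,Herscovich,Negron}.

\begin{proposition}\label{RingIso}
If $A$ is Koszul, then $\alpha$ and $\beta$ induce isomorphisms of bigraded algebras
\[
\HH^{\bullet\bullet}(A;A)\xrightarrow{\ \alpha\ }\mathrm H^{\bullet\bullet}(A\ot A^!,d)
\xleftarrow{\ \beta\ }\HH^{\bullet\bullet}(A^!;A^!).
\]
\end{proposition}

\begin{proof}
We have $\epsilon_i=-i$ on $\be_I$ and $\epsilon_i=0$ on $\bx_I$, so $\alpha$ and $\beta$ are
multiplicative. By \eqref{kappa} they kill the inner terms of \eqref{delta}.
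The outer terms give $\alpha\delta=-d\alpha$ and $\beta\delta=d\beta$.

Let $\Lambda$ be $A$ or $A^!$. Let $(Q,D)$ be one weight component of the mapping cone of
$\alpha$ (with $-d$ on the target) or of $\beta$, respectively. We regard cochains as
functions of arguments in $\bigoplus_{j>0}\Lambda_j$. In each degree $Q=\prod_{j\ge0}Q_j$,
where $Q_j$ consists of the cochains with values in $\Lambda_j$ and the tensors whose
$\Lambda$-factor lies in $\Lambda_j$. The differential $d$ and the outer terms of $\delta$
raise $j$. The remaining part $D_0$ of $D$ preserves $j$.
Up to a shift and signs, $(Q_j,D_0)$ is the sum of $\dim\Lambda_j$ copies of a weight component
of the cone of the corresponding map in Theorem \ref{ThmPriddy}, so it is acyclic.

Given a cocycle $z\in Q$, we can therefore choose $y_j\in Q_j$ successively so that
$z-D(y_0+\cdots+y_j)$ lies in $\prod_{i>j}Q_i$. Then $y=(y_j)_{j\ge0}$ satisfies $Dy=z$.
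Thus $Q$ is acyclic.
\end{proof}

\section{Koszul Calabi-Yau algebras}\label{Sect_KCY}

\subsection{The noncommutative Poincar\'e duality}

\begin{definition}[Ginzburg \cite{Ginzburg}]
A weight graded algebra $A$ is \emph{$n$-Calabi-Yau} if it has a finite resolution by finitely generated
graded projective bimodules, and $\mathrm{Ext}^i_{A^e}(A,A\ot A)$ is zero for $i\ne n$ and is
isomorphic to $A$ for $i=n$, as a graded bimodule up to a shift of weight.
\end{definition}

The finiteness condition ensures that $\bigoplus_w\HH^{r,w}(A;M)$ is the usual
$\HH^r(A;M)$ for every graded bimodule $M$.
The contraction with a cochain $f:A^{\ot r}\to M$ is
\[
\iota_f(a_0,\ldots,a_n)=(a_0f(a_1,\ldots,a_r),a_{r+1},\ldots,a_n).
\]

\begin{theorem}[Van den Bergh \cite{VdB1}; Lambre {\cite[Th\'eor\`eme 4.2]{Lambre}}]\label{ThmPD}
An $n$-Calabi-Yau algebra $A$ has a fundamental class $\omega\in\HH_n(A)$ such that
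\[
\PD:\HH^r(A;M)\longrightarrow\HH_{n-r}(A;M),\qquad f\longmapsto\iota_f\omega,
\]
is bijective for all $r\ge0$ and all bimodules $M$.
\end{theorem}

The class $\omega$ corresponds to the Calabi-Yau isomorphism under the natural identification
$\HH_n(A)\simeq\mathrm{Hom}_{A^e}(\mathrm{Ext}^n_{A^e}(A,A\ot A),A)$
of \cite[Proposition 3.3]{Lambre}. In particular it is homogeneous for the weight.

\subsection{The fundamental class}

A finite dimensional graded algebra is \emph{cyclic of degree $n$} if it has a linear form
$\tau$, called the \emph{trace}, which vanishes outside degree $n$ and for which the pairing
$\tau(xy)$ is non-degenerate and satisfies $\tau(xy)=(-1)^{|x||y|}\tau(yx)$.
The cyclicity of $A^!$ in the next proposition is due to Van den Bergh (see \cite{VdB2}),
and the tensor \eqref{omega} is the superpotential of \cite{BSW}.

\begin{proposition}\label{Trace}
If $A$ is Koszul and $n$-Calabi-Yau, then $A^!$ is cyclic of degree $n$, with a trace $\tau$ such that
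\begin{equation}\label{omega}
\omega=\sum_I\tau(\xi_I)\,(1,\be_I).
\end{equation}
\end{proposition}

\begin{proof}
Theorem \ref{ThmPriddy} identifies $\HH^r(A;\kk)$ with $A^!_r$. Dually,
$\lambda\mapsto\sum_{|I|=r}\lambda(\xi_I)(1,\be_I)$ identifies $(A^!_r)^*$ with $\HH_r(A;\kk)$.
By Theorem \ref{ThmPD} with $M=\kk$ and $f=1$, the image of $\omega$ in $\HH_n(A;\kk)$ is
nonzero, so $\omega$ has weight $n$. In weight $n$, with coefficients in either $A$ or $\kk$,
the $n$-chains form the space $1\ot V^{\ot n}$ and there are no $(n+1)$-chains.
Hence \eqref{omega} holds for some $\tau\in(A^!_n)^*$, which we extend by zero to $A^!$.
By \eqref{kappa},
\[
0=b\omega=\sum_{i,J}\tau\big(\xi_i\xi_J+(-1)^n\xi_J\xi_i\big)\,(e_i,\be_J).
\]
The chains $(e_i,\be_J)$ are linearly independent, so
\begin{equation}\label{cyc}
\tau(x\xi_i)=(-1)^{n-1}\tau(\xi_ix)\qquad\text{for all }x\in A^!.
\end{equation}
Iterating \eqref{cyc} gives the graded symmetry. Finally, for $M=\kk$ the bijection $\PD$
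sends $x\in A^!_r$ to the functional $y\mapsto\pm\tau(xy)$ on $A^!_{n-r}$.
Thus $A^!_r=0$ for $r>n$, and the pairing is non-degenerate.
\end{proof}

Since $A^!$ is finite dimensional, every multilinear map on it is a finite sum of homogeneous ones.
So $\HH^{\bullet\bullet}(A^!;A^!)$ is the whole Hochschild cohomology of $A^!$; a class of degree $r$
and weight $w$ is represented by a cochain with $r+w$ arguments.

Now define
\[
P:A\ot A^!_r\longrightarrow\CH_{n-r}(A),\qquad
P(a\ot x)=\sum_J\tau(x\xi_J)\,(a,\be_J).
\]
For $z$ of degree $r$, \eqref{kappa} and \eqref{cyc} give
\[
bP(z)=P(z\kappa)+(-1)^{(n-r)+(n-1)}P(\kappa z)=(-1)^{r+1}P(dz),
\]
so $P$ passes to homology. For a cochain $f$ of $A$ of degree $r$, \eqref{omega} gives
\begin{equation}\label{PDP}
\iota_f\omega=\sum_{I,J}\tau(\xi_I\xi_J)\,(f(\be_I),\be_J)=(-1)^{r(r+1)/2}P\alpha(f).
\end{equation}
By Proposition \ref{RingIso} and Theorem \ref{ThmPD}, $P$ therefore induces a bijection
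$\mathrm H^r(A\ot A^!,d)\to\HH_{n-r}(A)$.

\section{Proof of the main theorem}\label{Sect_Proof}

From now on $A$ is Koszul and $n$-Calabi-Yau, and $\tau$ is the trace of Proposition \ref{Trace}.

\subsection{The two Batalin-Vilkovisky algebras}

A \emph{Batalin-Vilkovisky algebra} is a graded commutative algebra with a square-zero operator
$\Delta$ of degree $-1$ such that $\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y)$ is a graded derivation
in $y$ for every homogeneous $x$. An isomorphism of Batalin-Vilkovisky algebras is an isomorphism of graded
algebras commuting with $\Delta$.

\begin{theorem}[Ginzburg {\cite[Theorem 3.4.3]{Ginzburg}}; see also \cite{Lambre}]
The cup product and the operator $\Delta=\PD^{-1}\circ B\circ\PD$ make
$\HH^{\bullet\bullet}(A;A)$ a Batalin-Vilkovisky algebra.
\end{theorem}

For a cochain $g$ of $A^!$ of degree $r$, put
\[
\langle g,(x_0,\ldots,x_m)\rangle=(-1)^{r|x_0|}\,\tau\big(x_0\,g(x_1,\ldots,x_m)\big).
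\]
This pairing identifies the cochains of $A^!$ with the graded dual of its chains, and
$\langle\delta g,c\rangle=(-1)^r\langle g,bc\rangle$.
(That dual is called the Hochschild complex of the coalgebra $A^{\ac}$ in \cite{CYZ}.)
Tradler's operator is the corresponding transpose of $B$:
\begin{equation}\label{DeltaT}
\langle\Delta g,c\rangle=(-1)^r\langle g,Bc\rangle .
\end{equation}

\begin{theorem}[Tradler {\cite[Theorem 1]{Tradler}}; see also \cite{Menichi}]
The cup product and the operator \eqref{DeltaT} make $\HH^{\bullet\bullet}(A^!;A^!)$ a
Batalin-Vilkovisky algebra.
\end{theorem}

Since $\dim A^!_n=1$, both $\tau$ and $\omega$ are unique up to a scalar, so neither operator depends
on a choice. Some authors change $\Delta$ by an overall sign. This does not affect
Theorem \ref{MainThm}, because multiplication by $(-1)^r$ in degree $r$ is an algebra automorphism
carrying $\Delta$ to $-\Delta$.

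\subsection{The homotopy formula}

\begin{lemma}\label{Homotopy}
Let $g$ be a cocycle of $A^!$ of degree $r$, with $0\le r\le n$, and let
\[
h=\sum_{I,J,K,L}(-1)^{|J|}\,
\tau\big(g(\bx_I,\xi_J,\bx_K)\,\xi_L\big)\,(e_I,\be_J,e_K,\be_L).
\]
Then, in $\CH_{n-r+1}(A)$,
\[
bh=BP\beta(g)-(-1)^rP\beta(\Delta g).
\]
\end{lemma}

\begin{proof}
Put $p=n-r$, and in every sum write $q=|J|$.

(1) \emph{The right-hand side.}
Applying $B$ to $P\beta(g)=\sum_{K,N}\tau(g(\bx_K)\xi_N)\,(e_K,\be_N)$ splits the word $N$ as $LJ$
in all possible ways:
\begin{equation}\label{sideA}
BP\beta(g)=\sum_{J,K,L}(-1)^{pq}\,\tau\big(g(\bx_K)\,\xi_L\xi_J\big)\,(1,\be_J,e_K,\be_L).
\end{equation}
Next take $c=(\xi_J,\bx_N)$ in \eqref{DeltaT}. All the $\epsilon_i$ vanish, so
$Bc=\sum_{N=KI}(1,\bx_I,\xi_J,\bx_K)$. The element $(\Delta g)(\bx_N)$ has degree $r-1$, so
$\langle\Delta g,c\rangle=\tau((\Delta g)(\bx_N)\,\xi_J)$. Multiplying \eqref{DeltaT} by
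$(e_N,\be_J)$ and summing over $N$ and $J$, we get
\begin{equation}\label{sideE}
(-1)^rP\beta(\Delta g)=\sum_{I,J,K}\tau\big(g(\bx_I,\xi_J,\bx_K)\big)\,(e_Ke_I,\be_J).
\end{equation}

(2) \emph{The boundary of $h$.}
A term of $h$ with nonzero coefficient has $|J|+|L|=p+1$, so $h$ is a finite sum of $(p+2)$-chains.
It also has $J\ne\emptyset$, since $g$ vanishes when an argument is $1$.
The terms with $K=\emptyset$ are zero chains, but we keep them in the sum and apply the faces to
them too. There are three kinds of faces.

The faces inside $\be_J$ or inside $\be_L$ contribute zero, by \eqref{kappa}.

When $L=\emptyset$, the last face forms the product $e_Ke_I$. Its sign, together with the sign in
$h$, is $(-1)^{p+2}(-1)^{p+1}=-1$. These faces contribute the negative of \eqref{sideE}.

Every other face absorbs a generator $e_i$ at one end of a list into the adjacent product.
We index the result so that it is $(e_I,\be_J,e_K,\be_L)$, and write its coefficient as
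$\tau(t\,\xi_L)$. The four possibilities are:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{term of }h&\text{new word}&\text{sign of the face}&t\\ \hline
(I',\,iJ,\,K,\,L)&I=I'i&+1&(-1)^{q+1}\,g(\bx_{I'},\xi_i\xi_J,\bx_K)\\
(I,\,Ji,\,K',\,L)&K=iK'&(-1)^{q+1}&g(\bx_I,\xi_J\xi_i,\bx_{K'})\\
(I,\,J,\,K',\,iL)&K=K'i&(-1)^{q+1}&-\,g(\bx_I,\xi_J,\bx_{K'})\,\xi_i\\
(I',\,J,\,K,\,Li)&I=iI'&(-1)^{p}&(-1)^{r+q+1}\,\xi_i\,g(\bx_{I'},\xi_J,\bx_K)
\end{array}
\]
In the last row we have moved $\xi_i$ to the front by \eqref{cyc}.
If $T$ denotes the total contribution of the four rows, then
\begin{equation}\label{bh}
bh=T-(-1)^rP\beta(\Delta g).
\end{equation}

(3) \emph{The cocycle condition.}
Since $\delta g=0$,
\[
0=\sum_{I,J,K,L}(-1)^{r+q+1}\,
\tau\big((\delta g)(\bx_I,\xi_J,\bx_K)\,\xi_L\big)\,(e_I,\be_J,e_K,\be_L).
\]
Expand this by \eqref{delta}. Here $\epsilon_i$ is $0$ before the entry $\xi_J$, and is $q-1$ from that
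entry on. The inner terms inside $\bx_I$ or inside $\bx_K$ contribute zero, by \eqref{kappa}.
The inner terms involving $\xi_J$ are the first two rows of the table.
The last outer term is the third row if $K\ne\emptyset$. If $K=\emptyset$ it contributes zero,
because $e_K=1$. The first outer term is the fourth row if $I\ne\emptyset$.
What remains is the first outer term for $I=\emptyset$, namely $(-1)^{r(q-1)}\xi_J\,g(\bx_K)$.
Hence
\[
T=\sum_{J,K,L}(-1)^{q(r+1)}\,\tau\big(\xi_J\,g(\bx_K)\,\xi_L\big)\,(1,\be_J,e_K,\be_L).
\]
By \eqref{cyc}, moving $\xi_J$ to the end introduces the sign $(-1)^{q(n-1)}$, and
$q(r+1)+q(n-1)\equiv pq\pmod 2$. So $T=BP\beta(g)$ by \eqref{sideA}, and \eqref{bh} is the
desired identity.
\end{proof}

\begin{example}
Let $A=\kk[x]$, so that $A^!=\kk[\xi]/(\xi^2)$, $n=1$ and $\tau(\xi)=1$.
Let $g$ be the cocycle with $m\ge1$ arguments given by $g(\xi,\ldots,\xi)=\xi$. Then
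\[
h=-\sum_{i+k=m-1}(x^i,x,x^k),\qquad bh=(1,x^m)-m\,(x^{m-1},x).
\]
Here Lemma \ref{Homotopy} is the rule $\mathrm d(x^m)=mx^{m-1}\,\mathrm dx$.
\end{example}

\subsection{The main theorem}

\begin{theorem}[Theorem \ref{MainThm}]
The map
\[
\beta^{-1}\alpha:\HH^{\bullet\bullet}(A;A)\longrightarrow\HH^{\bullet\bullet}(A^!;A^!)
\]
is an isomorphism of bigraded Batalin-Vilkovisky algebras.
\end{theorem}

\begin{proof}
It is an isomorphism of bigraded algebras by Proposition \ref{RingIso}. Both sides lie in degrees
$0,\ldots,n$, as $A\ot A^!$ does, so it suffices to compare the operators on classes of degree
$1\le r\le n$. Let $f$ and $g$ be such classes with $\alpha(f)=\beta(g)$. In $\HH_{n-r+1}(A)$ we have
\[
P\alpha(\Delta f)=(-1)^rBP\alpha(f)=(-1)^rBP\beta(g)=P\beta(\Delta g).
\]
The first equality is $\PD(\Delta f)=B\,\PD(f)$, rewritten by \eqref{PDP} in degrees $r-1$ and $r$.
The last is Lemma \ref{Homotopy}. Since $P$ is injective on cohomology,
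$\alpha(\Delta f)=\beta(\Delta g)$.
\end{proof}

\subsection{Remark}\label{Sect_Remark}

Kaledin \cite{Kaledin} computes $B$ on a projective bimodule resolution $F$ of $A$ from a homotopy
between the two natural maps $F\ot_AF\to F$. Volkov \cite{Volkov} develops this recipe, and also
introduces homotopy liftings of cocycles in order to compute the Gerstenhaber bracket.
These ideas lie behind the chain $h$. The cocycle $g$ of $A^!$ supplies the map
$x\mapsto\sum_{I,K}e_I\ot g(\bx_I,x,\bx_K)\ot e_K$, which plays the part of a homotopy lifting of
$\beta(g)$ on the Koszul resolution of $A$, and $h$ is obtained from this map by taking the trace.
The proof above does not depend on this interpretation.

Side remarks in \cite{CYZ} suggest variants of Theorem \ref{MainThm}, for instance for
linear-quadratic and $N$-Koszul algebras. We have not considered them here.

\end{document}
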